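\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Cluster growth in the spatial $\Lambda$-Fleming-Viot process\\ with a general event measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saadi proved that a bounded cluster of the spatial $\Lambda$-Fleming-Viot process stops growing in finite time when all events have the same radius and the same impact. He asked what happens for a general event measure $\zeta(dr,du)$ with $\int ur^d\,d\zeta<\infty$. We determine, in every dimension, the measures for which clusters stop growing. If the impacts are smaller than one, every bounded cluster stops if and only if $\zeta$ is finite, and a ball stops if and only if $\int(1\wedge r)\,d\zeta<\infty$. We also give a necessary and sufficient condition for the cluster to be bounded at finite times. When it fails, the cluster reaches all of $\R^d$ instantly. A second condition implies that the cluster stays in a bounded set forever, and is necessary under a logarithmic moment assumption. Between the two conditions lies a regime in which the cluster is bounded at every time and its mass tends to zero, yet it spreads over the whole space.
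\end{abstract}

\section{Introduction}

The spatial $\Lambda$-Fleming-Viot (S$\Lambda$FV) process \cite{E,BEV} describes the genetic composition of a population living in $\R^d$. Like the voter model, it evolves by local copying: at each event, the offspring of one parent replace a fraction $u$ of the population in a ball of radius $r$. We consider two neutral types, Red and Blue, and write $X_t(x)$ for the frequency of Red at $x$ at time $t$. At time $0$ the Red type is confined to a bounded set, and we want to know where it goes.

When $r$ and $u<1$ are constants, Saadi \cite{S} proved that the support of $X_t$ is eventually equal to a fixed bounded set, on which $X_t$ tends uniformly to zero. For a general intensity $\zeta(dr,du)$, he expected the same behaviour when $\int r^d\,d\zeta<\infty$, and left open the case $\int r^d\,d\zeta=\infty$. Later work on rare types has concerned convergence to super-Brownian motion \cite{CE,CP}, and we know of no extension of Saadi's theorem. Compactness of the support has been studied for related processes in which individuals move: super-Brownian motion \cite{I,Sh} and $\Lambda$-Fleming-Viot processes with mutation \cite{LZ,HZ}.

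\subsection{The process}

Let $B(c,r)$ be the closed ball of centre $c$ and radius $r$, and $V(r)$ its volume. Let $\zeta$ be a nonzero measure on $(0,\infty)\times(0,1]$ that satisfies the usual condition
\begin{equation}\label{lambda}
\lambda:=\int m\,d\zeta<\infty,\qquad\text{where } m=m(r,u):=uV(r).
\end{equation}
Let $\pi$ be a probability measure on the open unit ball, and put $\nu=dz\otimes\zeta(dr,du)\otimes\pi(dw)$. The \emph{events} $(t_i,z_i,r_i,u_i,w_i,v_i)$ are the points of a Poisson process $\Pi$ with intensity $dt\otimes\nu\otimes dv$, where $t>0$, $z\in\R^d$ and $v\in(0,1)$. Event $i$ acts as follows.
\begin{enumerate}
\item[i)] Its parent is located at $z_i$, and its ball is $B_i=B(c_i,r_i)$, with $c_i=z_i-r_iw_i$.
\item[ii)] It is Red ($\varepsilon_i=1$) if $v_i<X_{t_i-}(z_i)$, and Blue ($\varepsilon_i=0$) otherwise.
\item[iii)] The new frequency is $X_{t_i}=X_{t_i-}+u_i\1_{B_i}(\varepsilon_i-X_{t_i-})$.
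\end{enumerate}
With $\pi=\delta_0$ the parent is at the centre of the ball, as in \cite{S}. With $\pi$ uniform it is uniform in the ball, as in \cite{BEV}. The process is constructed in \S\ref{secConstr}.

\subsection{Main results}

\begin{Notation}
We write $\Delta_t$ for the closed support of the measure $X_t(x)\,dx$, and $M_t$ for its mass. The \emph{range} $\cR_t$ is the closure of $\bigcup_{s\le t}\Delta_s$, and $\cR_\infty$ is the closure of $\bigcup_{s}\Delta_s$. The initial state is always a Borel function $X_0=f:\R^d\to[0,1]$ such that $M_0>0$, $\Delta_0$ is compact and $f=0$ outside $\Delta_0$. We write $\P_f$ when it needs to be specified. The cluster \emph{freezes} if $\Delta_t$ equals one bounded set for all large $t$. Finally, for $\rho\ge0$ and a compact set $A$,
\[
N(\rho):=\zeta(r>\rho),\qquad
\Gamma(A):=\int\big|\{z\in A: B(z,2r)\not\subset A\}\big|\,\zeta(dr,du).
\]
\end{Notation}

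\begin{Theorem}\label{ThmFreeze}
Suppose that $\zeta(u=1)=0$.
\begin{enumerate}
\item[(i)] If $\zeta$ is finite, then almost surely there are finitely many Red events, the cluster freezes, and $\sup_xX_t(x)\to0$.
\item[(ii)] If $\int(1\wedge r)\,d\zeta<\infty$, the cluster freezes almost surely whenever $\Gamma(\Delta_0)<\infty$, for instance when $\Delta_0$ is a finite union of balls. If in addition $\zeta$ is infinite, there is an $f$ for which the probability of freezing is less than one.
\item[(iii)] If $\int(1\wedge r)\,d\zeta=\infty$, the probability of freezing is less than one for every $f$. It is zero when $f$ is a multiple of the indicator of a ball.
\end{enumerate}
\end{Theorem}

The theorem of \cite{S} is part (i) for a point mass. Part (iii) shows that in dimension $d\ge2$ the condition $\int r^d\,d\zeta<\infty$ does not imply freezing, even from a ball. An example is $\zeta=r^{-2}\1_{\{r\le1\}}dr\otimes\delta_{1/2}$.

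To describe how far a cluster spreads, we use the function
\[
H(q,\rho):=\int_{\{r>\rho\}}\big(1\wedge qm\big)\,d\zeta,\qquad 0<q\le\infty,\quad\rho\ge0 .
\]

\begin{Definition}
A \emph{cascade} is a sequence $(q_k,\rho_k,h_k)_{k\ge0}$ in $(0,\infty)\times[0,\infty)\times(0,1]$ such that
\[
q_k\to\infty\qquad\text{and}\qquad h_k\,H(q_{k+1},\rho_k)\ge q_k\quad\text{for all }k .
\]
Its \emph{length} is $\sum\rho_k$ and its \emph{duration} is $\sum h_k$. We consider two conditions on $\zeta$:
\begin{enumerate}
\item[(C1)] every cascade of finite duration has finite length;
\item[(C2)] every cascade has finite length.
\end{enumerate}
\end{Definition}

Informally, the inequality says that within time $h_k$ a Red mass $1/q_k$ can produce a new Red mass $1/q_{k+1}$ through events of radius larger than $\rho_k$.

\begin{Theorem}\label{ThmSpread}
For every $\zeta$ satisfying \eqref{lambda} and every $f$, almost surely $M_t\to0$ and the following statements hold.
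\begin{enumerate}
\item[(i)] If (C1) holds, then $\cR_t$ is bounded for all $t$, and its diameter is $o(t)$ as $t\to\infty$. If (C1) fails, then $\cR_t=\R^d$ for all $t>0$.
\item[(ii)] If (C2) holds, then $\cR_\infty$ is bounded. If (C2) fails and
\begin{equation}\label{logmom}
\lambda':=\int V(r)\log\frac1{1-u}\,d\zeta<\infty,
\end{equation}
then $\cR_\infty=\R^d$.
\item[(iii)] Suppose that $\zeta(u=1)>0$. If (C1) holds, then $M_t=0$ for all large $t$. If (C1) fails, then $\Delta_t$ is unbounded for all $t>0$.
\end{enumerate}
\end{Theorem}

Together, the two theorems show that every bounded cluster freezes almost surely if and only if either $\zeta$ is finite, or $\zeta(u=1)>0$ and (C1) holds. Condition \eqref{logmom} follows from \eqref{lambda} when the impacts are bounded away from $1$. It cannot be omitted, see Remark \ref{RemLog}. The next result gives simple tests and shows that all the regimes occur.

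\begin{Proposition}\label{PropEx}
\begin{enumerate}
\item[(i)] If $\int_0^1\log(3+N(\rho))\,d\rho<\infty$, then (C2) holds. If $\int_0^1\frac{\log(3+N(\rho))}{\log\log(3+N(\rho))}\,d\rho<\infty$, the integrand being infinite where $N$ is, then (C1) holds.
\item[(ii)] For $\gamma\in\R$ and $l_0$ large, let
\[
\zeta=\sum_{l\ge l_0}l^{-2}e^{2^l}\delta_{(r_l,u_l)},\qquad r_l=2^{-l}l^{-\gamma},\qquad u_l=e^{-2^l}/V(r_l)\le\tfrac12 .
\]
Then (C1) holds if and only if $\gamma>0$, and (C2) holds if and only if $\gamma>1$.
\end{enumerate}
\end{Proposition}

In particular, $\cR_\infty$ is bounded as soon as $\int(1\wedge r^p)\,d\zeta<\infty$ for some $p>0$. For $0<\gamma\le1$ the example shows the ``oil film spreading'' that Saadi described and excluded for constant radii. The support is bounded at all times and the mass vanishes, but the cluster eventually enters every open set.

\subsection{Proofs and outline}

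As in \cite{S}, we work forwards in time. Section \ref{secPath} gives a pathwise formula for $X_t$. Section \ref{secGeom} is deterministic. It turns a cascade of infinite length into a chain of test functions, and it builds a barrier function when no such cascade exists. Section \ref{secProb} converts these objects into estimates on the process. It also shows that the front of the cluster can only stall at its initial position or on the boundary of a Red ball. The theorems are proved in Section \ref{secProofs}.

Several ideas come from earlier work. Proposition \ref{PropMass} is a continuous time form of Saadi's argument, which combines the mass martingale with a forbidden region. The marks $z_i$ and $v_i$ are used in \cite{VW}. Controlling a support through a log-Laplace equation and its singular supersolutions is classical for superprocesses \cite{I,Sh}. The cascade conditions are similar in spirit to the summability criterion of \cite{ADGO} for the explosion of branching random walks.

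\section{A pathwise description}\label{secPath}

\subsection{Construction}\label{secConstr}

We use the completed right-continuous filtration of $\Pi$. Let
\[
P_{s,t}(x):=\prod_{s<t_i\le t}\big(1-u_i\1_{B_i}(x)\big),\qquad\text{so that}\quad\E P_{s,t}(x)=e^{-\lambda(t-s)} .
\]
We define the process as the adapted solution of
\begin{equation}\label{formula}
X_t=fP_{0,t}+\sum_{t_i\le t}\varepsilon_iu_i\1_{B_i}P_{t_i,t},\qquad
\varepsilon_i=\1_{\{v_i<X_{t_i-}(z_i)\}},
\end{equation}
where $X_{t-}$ is given by the same formula using only the events with $t_i<t$. By telescoping, $0\le X_t\le1$ for any choice of the colours. Since $\E\sum_{t_i\le t}u_i\1_{B_i}(x)=\lambda t$, almost surely these sums are finite for almost every $x$. At such points, $t\mapsto X_t(x)$ is a pure jump path of finite variation that follows the rules i)--iii).

\begin{Lemma}\label{LemConstr}
Equation \eqref{formula} has a unique adapted solution. It is strong Markov, and $\E M_t\le e^{\lambda t}M_0$. Every Red event $i$ can be given a finite \emph{generation}, in such a way that $z_i$ lies in $\Delta_0$ or in the ball of an earlier Red event of smaller generation.
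\end{Lemma}

\begin{proof}
Start from $\varepsilon^0\equiv0$. Define $X^n$ from the colours $\varepsilon^n$ by the first formula in \eqref{formula}, and put $\varepsilon_i^{n+1}=\1_{\{v_i<X^n_{t_i-}(z_i)\}}$. Both sequences increase, and their limits solve \eqref{formula}. The generation of $i$ is the least $n$ with $\varepsilon^n_i=1$. The moment bound follows from $\E\|X_t^{n+1}\|_1\le M_0+\lambda\int_0^t\E\|X^n_s\|_1\,ds$.

If two solutions have initial states that agree almost everywhere, then $\delta_t=\operatorname{ess\,sup}_x\E|X_t(x)-X'_t(x)|$ satisfies $\delta_t\le\lambda\int_0^t\delta_s\,ds$. Hence $\delta\equiv0$, and almost surely all the colours agree. Uniqueness and the strong Markov property of $\Pi$ give the strong Markov property of $X$.
\end{proof}

The proof shows that changing $f$ on a null set changes no colour. When we restart the process, we may therefore take its state to vanish outside its support. If $\zeta(u=1)=0$, then $P_{0,t}>0$ almost everywhere, and so
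\begin{equation}\label{support}
\Delta_t=\cR_t=\text{the closure of }\ \Delta_0\cup\bigcup_{t_i\le t,\ \varepsilon_i=1}B_i .
\end{equation}

We shall often use L\'evy's form of the Borel--Cantelli lemma: a sum of predictable $[0,1]$-valued weights over the points of $\Pi$ is almost surely finite exactly when its compensator is finite.

\subsection{Test functions}

Write $\la g,\phi\ra=\int g\phi\,dx$. Let $\phi_t(x)\ge0$ be bounded, Borel, and Lipschitz in $t$ uniformly in $x$, and put $F_t=\la X_t,\phi_t\ra$. For an event with time $t$, ball $B$ and impact $u$, set
\[
a^+=u\int_B\phi_t,\qquad a^-=u\int_BX_{t-}\phi_t .
\]
Then $a^-\le uF_{t-}$ and $\int a^-\,dz=mF_{t-}$. By Fubini's theorem,
\begin{equation}\label{ito}
F_t=F_0+\int_0^t\la X_s,\partial_s\phi_s\ra\,ds+\sum_{t_i\le t}(\varepsilon_ia_i^+-a_i^-).
\end{equation}
The sum has integrable total variation by Lemma \ref{LemConstr}. For $\phi\equiv1$ its compensator vanishes, so $M$ is a martingale.

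\begin{Lemma}\label{LemDrift}
Let $\chi$ be a concave increasing $C^1$ function on $[0,\infty)$. Then $\chi(F_t)$ has drift $\chi'(F_t)\la X_t,\partial_t\phi_t\ra+\mathcal A_t$, where
\[
\mathcal G_t-\int V(r)\big[\chi(F_t)-\chi((1-u)F_t)\big]d\zeta\ \le\ \mathcal A_t\ \le\ \mathcal G_t:=\int X_t(z)\big[\chi(F_t+a^+)-\chi(F_t)\big]d\nu .
\]
\end{Lemma}

\begin{proof}
The jump $\chi(F-a^-+\varepsilon a^+)-\chi(F)$ is at most $\varepsilon[\chi(F+a^+)-\chi(F)]$. By concavity, it is at least this quantity minus $\chi(F)-\chi(F-a^-)$. Concavity also gives $\chi(F)-\chi(F-a^-)\le\frac{a^-}{uF}[\chi(F)-\chi((1-u)F)]$ when $F>0$. It remains to integrate over the events.
\end{proof}

\section{Geometry}\label{secGeom}

The function $H$ is nondecreasing in $q$ and nonincreasing in $\rho$, and $H(\infty,\rho)=N(\rho)$. The ratio $H(q,\rho)/q$ is nonincreasing in $q$, and dominated convergence gives
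\begin{equation}\label{sublin}
H(q,0)=o(q)\quad\text{as }q\to\infty .
\end{equation}
Fix $\eta\in(0,1)$ with $\pi(|w|\le1-\eta)\ge1/2$. The ball $B=B(z-rw,r)$ of an event is always contained in $B(z,2r)$, and it contains $B(z,\eta r)$ when $|w|\le1-\eta$.

\subsection{Following a cascade}

For bounded Borel $\phi\ge0$, define
\[
\cT\phi(z):=\iint\Big(1-\exp\Big(-u\int_{B(z-rw,r)}\phi\Big)\Big)\,\zeta(dr,du)\,\pi(dw).
\]
This operator is order preserving, concave and $\lambda$-Lipschitz for the supremum norm, and $\cT0=0$. By Picard iteration, the equation $\partial_t\cU_t\phi=\cT\cU_t\phi$, $\cU_0\phi=\phi$, defines an order preserving semigroup that commutes with translations. The function $t\mapsto\cU_t\phi$ is nondecreasing, and hence so is its derivative. Thus it is convex, and $\cU_t\phi\ge t\cT\phi$.

\begin{Lemma}\label{LemChain}
Suppose that (C2) fails. Let $B(x_0,\delta)$ be a ball and let $K,q>0$. There are bounded Borel functions $\phi_0,\dots,\phi_n\ge0$ and numbers $h_0,\dots,h_{n-1}\in(0,1]$ such that
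\[
\phi_0\ge q\1_{\Delta_0},\qquad\phi_n=0\text{ outside }B(x_0,\delta),\qquad h_k\cT\phi_{k+1}\ge K\phi_k .
\]
If (C1) fails, $\sum h_k$ can be made arbitrarily small.
\end{Lemma}

\begin{proof}
Define $\tilde H$ like $H$, with $uV(r\wedge1)$ in place of $m$. If $\varrho\ge\delta$ and $|z-x_0|\le\varrho+\eta r/2$, then $B(z,\eta r)\cap B(x_0,\varrho)$ contains a ball of diameter $\min(\eta r/2,2\delta)$. So there is $c=c(d,\delta,\eta)>0$ such that
\begin{equation}\label{onestep}
\cT\big(q'\1_{B(x_0,\varrho)}\big)\ge c\,\tilde H(q',\rho)\,\1_{B(x_0,\varrho+\eta\rho/2)}\qquad(q'>0,\ \varrho\ge\delta,\ \rho\ge0).
\end{equation}
Put $K'=1+K/c$. We claim that there is a cascade of infinite length, and of finite duration if (C1) fails, such that $h_k\tilde H(q_{k+1},\rho_k)\ge K'q_k$ for all $k$.

If $N(1)=\infty$, then $\tilde H(q',1)\to\infty$ as $q'\to\infty$. We take $\rho_k=1$ and $h_k=2^{-k}$, and choose the $q_k$ recursively. If $N(1)<\infty$, start from a cascade that violates (C2), or (C1) if that condition fails. By \eqref{sublin} we have $q_{k-1}=o(q_k)$. So, for large $k$,
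\[
h_k\tilde H(q_{k+1},\rho_k)\ge q_k-N(1)\ge K'q_{k-1}.
\]
Keep the triples $(q_{k-1},\rho_k,h_k)$ for the large $k$ of one parity, chosen so that the length is still infinite. This proves the claim.

Deleting initial terms makes $q_0\ge q$, and makes a finite duration as small as we wish. Now let $\phi_k=q_k\1_{B(x_0,\varrho_k)}$ with $\varrho_k=\delta+\frac\eta2\sum_{k\le j<n}\rho_j$, where $n$ is so large that $\Delta_0\subset B(x_0,\varrho_0)$, and apply \eqref{onestep}.
\end{proof}

\subsection{A barrier}

A cascade uses one threshold for the radius at each step, whereas the process uses all radii at once. The next result controls all radii together.

\begin{Proposition}\label{PropBarrier}
Suppose that either $\alpha=0$ and (C2) holds, or $\alpha>0$ and (C1) holds. Then $N(\rho)<\infty$ for all $\rho>0$. Moreover, there are $r_0\in(0,1]$ with $\int_{\{r\le r_0\}}m\,d\zeta\le\lambda/2$, and a decreasing $C^1$ bijection $\Psi$ of $(0,\infty)$, equal to an exponential near $\infty$, such that
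\begin{equation}\label{barrier}
\int_{\{r\le r_0\}}\big(1\wedge m\Psi(x-2r)\big)\,d\zeta\le\lambda\Psi(x)+\alpha|\Psi'(x)|\qquad\text{for all }x>0 .
\end{equation}
Here $\Psi=\infty$ on $(-\infty,0]$.
\end{Proposition}

\begin{proof}
Put $\beta=0$ if $\alpha=0$, and $\beta=1$ if $\alpha>0$.

\emph{Step 1: the distance available above a level.} By \eqref{sublin}, there is $s_*\ge1$ such that $H(e^{s+1},0)<e^s$ for $s\ge s_*$. Call a triple of real numbers $(s,s',\rho)$ a \emph{step} if $s\ge s_*$, $\rho\ge0$ and $H(e^{s'},\rho)\ge s^{2\beta}e^s$. Every step has $s'>s+1$. A \emph{chain} is a sequence of steps $(s_k,s'_k,\rho_k)$ with $s_{k+1}\ge s'_k$. Let $D(s)\ge0$ be the supremum of $\sum\rho_k$ over the finite chains that start at or above $s$. The function $D$ is nonincreasing.

If $D$ did not tend to $0$, concatenation would give an infinite chain with $\sum\rho_k=\infty$. Then $(e^{s_k},\rho_k,s_k^{-2\beta})$ would be a cascade of infinite length. Its duration would be finite when $\beta=1$, because $s_k\ge k+1$. Hence $D(s)\to0$, and we increase $s_*$ so that $D(s_*)\le1$. If $N(\rho)=\infty$, every level $s\ge s_*$ starts a step of length $\rho$, so $\rho=0$. This proves the first assertion.

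Set $D(\infty)=0$. For $s_*\le s<s'\le\infty$,
\begin{equation}\label{star}
\rho>D(s)-D(s')\quad\Longrightarrow\quad H(e^{s'},\rho)\le s^{2\beta}e^s .
\end{equation}
Indeed, if $(s,s',\rho)$ is a step, then $D(s)\ge\rho+D(s')$. The case $s'=\infty$ follows by taking a limit.

\emph{Step 2: definition of $\Psi$.} The function $\bar D(s)=\int_1^2D(as)\,da$ is continuous and nonincreasing, and $D(2s)\le\bar D(s)\le D(s)$. For $s\ge8s_*$, let
\[
y(s)=\int_s^\infty\Big(\frac{64}\sigma\big(\bar D(\sigma/8)-\bar D(2\sigma)\big)+\frac1{\sigma^2}\Big)d\sigma
=64\int_{s/8}^{2s}\bar D(\sigma)\frac{d\sigma}\sigma+\frac1s .
\]
In this range $0<-y'(s)\le65/s$. Extend $y$ affinely to a decreasing $C^1$ bijection $\R\to(0,\infty)$, put $y(\infty)=0$, and define $\Psi$ by $\Psi(2y(s))=e^s$.

Let $J(s)=D(s/2)-D(2s)$. For $\sigma\in[s,2s]$ we have $\bar D(\sigma/8)-\bar D(2\sigma)\ge J(s)$. Therefore
\begin{equation}\label{slope}
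y(s)-y(s+n)\ge\frac{32n}sJ(s)+\frac n{4s^2}\qquad(s\ge8s_*,\ 0\le n\le s).
\end{equation}
It follows that
\begin{equation}\label{long}
y(s)-y(s')>2\big(D(s/2)-D(s')\big)\qquad(s\ge8s_*,\ \tfrac{17}{16}s\le s'\le\infty).
\end{equation}
To see this, let $\sigma_j=(17/16)^js$. By \eqref{slope}, $y(\sigma_j)-y(\sigma_{j+1})>2J(\sigma_j)$. Sum over the $j\ge0$ with $\sigma_{j+1}\le s'$. The corresponding intervals $[\sigma_j/2,2\sigma_j]$ cover $[s/2,s')$, which gives \eqref{long}.

\emph{Step 3: high levels.} We show that
\begin{equation}\label{Is}
I(s):=\int_{\{r\le1\}}\big(1\wedge m\Psi(2y(s)-2r)\big)\,d\zeta=o(s^\beta e^s)\quad\text{as }s\to\infty .
\end{equation}
Fix $A\ge1$ and let $s$ be large. Put $\rho_n=y(s)-y(s+n)$, $n_0=\lceil A+\beta\log s\rceil$ and $n_1=\lfloor s/8\rfloor\ge s/16$. For $r\le\rho_n$ we have $\Psi(2y(s)-2r)\le e^{s+n}$. We split the radii into three groups.

The radii $r\le\rho_{n_0}$ contribute at most $H(e^{s+n_0},0)$, which is $o(s^\beta e^s)$ by \eqref{sublin}.

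Next let $n_0\le n<n_1$. The interval $[s/2,s]$ contains at least $s/(16n)$ non-overlapping intervals of length $4n$. One of them, say $[\sigma,\sigma+4n]$, satisfies $D(\sigma)-D(\sigma+4n)\le16nJ(s)/s<\rho_n$. By \eqref{star}, $H(e^{\sigma+4n},\rho_n)\le s^{2\beta}e^\sigma$. Since $H(q,\rho_n)/q$ is nonincreasing, the radii in $(\rho_n,\rho_{n+1}]$ contribute at most
\[
H(e^{s+n+1},\rho_n)\le s^{2\beta}e^{s+1-3n}\le e^{s+1-n}.
\]
The sum of these terms over $n\ge n_0$ is at most $e^{s+2-A}$.

Finally, $\rho_{n_1}\ge1/(64s)$ by \eqref{slope}. The remaining radii are thus covered by $O(\log s)$ intervals $(\rho,2\rho]$ with $\rho\ge\rho_{n_1}$. For such an interval, define $s'$ by $y(s')=\max(y(s)-2\rho,0)$. Then $s'\ge s+n_1\ge\frac{17}{16}s$, and \eqref{long} gives $\rho>D(s/2)-D(s')$. By \eqref{star}, the interval contributes at most $H(e^{s'},\rho)\le s^2e^{s/2}$.

Altogether $\limsup I(s)/(s^\beta e^s)\le e^{2-A}$. As $A$ is arbitrary, \eqref{Is} follows. At $x=2y(s)$ we have $\Psi(x)=e^s$ and $|\Psi'(x)|\ge se^s/130$. So there is $s^*$ such that \eqref{barrier} holds for all $s\ge s^*$ and every $r_0\le1$.

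\emph{Step 4: low levels.} Choose $r_0\in(0,1]$ so small that $r_0\le y(s)-y(s+1)$ for all $s\le s^*$, and $\int_{\{r\le r_0\}}m\,d\zeta\le\lambda/e$. For $s\le s^*$, the left side of \eqref{barrier} is then at most $e^{s+1}\lambda/e=\lambda\Psi(x)$.
\end{proof}

\subsection{Proof of Proposition \ref{PropEx}}

(i) Either assumption makes $N$ finite on $(0,\infty)$. A cascade satisfies $q_k\le N(\rho_k)$, so $\rho_k\to0$. By \eqref{sublin}, after deleting initial terms we may assume that $\rho_k\le1$, $q_0\ge1$ and $q_{k+1}\ge2q_k/h_k$. Then
\[
\sum_k\rho_k=\int_0^1\#\{k:\rho_k>\rho\}\,d\rho\le\int_0^1\#\{k:q_k\le N(\rho)\}\,d\rho .
\]
The first test follows from $q_k\ge2^k$. If the duration is finite, we may also assume that $\sum h_k\le1$. The inequality of arithmetic and geometric means then gives $q_k\ge k^k$, and the second test follows.

(ii) Here $\lambda=\sum l^{-2}<\infty$, and $N(\rho)\le2e^{2^l}$ for $\rho\ge r_{l+1}$. By (i), (C2) holds if $\sum l^{-\gamma}<\infty$, and (C1) holds if $\sum l^{-\gamma-1}<\infty$.

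Conversely, $H(q,r_l/2)\ge l^{-2}q$ for $q\le e^{2^l}$. A cascade can therefore go from $q=e^{2^{l-1}}$ to $q=e^{2^l}$ in $\lfloor2^{l-1}/\log(l^2/h)\rfloor$ terms, each with $\rho_k=r_l/2$ and $h_k=h$. With $h=1$ their total length is of order $l^{-\gamma}/\log l$, so (C2) fails for $\gamma\le1$. With $h=4^{-l}$ their total duration is at most $2^{-l}$ and their total length is of order $l^{-\gamma-1}$, so (C1) fails for $\gamma\le0$. \qed

\section{Probability}\label{secProb}

\subsection{The total mass}

\begin{Proposition}\label{PropMass}
Almost surely, $M_t\to0$ and $\int_0^\infty M_t\,dt<\infty$.
\end{Proposition}

\begin{proof}
Choose $a>0$ such that $A=\{r\ge a,\ m\ge a\}$ has $\zeta(A)>0$. An event with $(r,u)\in A$ and centre $c$ changes the mass by $m(\varepsilon-\Phi(c))$, where $\Phi(c)$ is the average of $X_{t-}$ over $B(c,r)$. The function $\Phi$ is $(d/r)$-Lipschitz and vanishes at infinity.

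If $\Phi<1/2$ everywhere, every such Red event changes the mass by at least $a/2$. Otherwise $\Phi$ takes the value $1/2$, so $\frac14\le\Phi\le\frac34$ on a ball of radius $a/(4d)$. Every such event centred in this ball changes the mass by at least $a/4$. Hence jumps of size at least $a/4$ occur at a rate of at least $\zeta(A)\min\{M_{t-},V(a/(4d))\}$.

The nonnegative martingale $M$ converges, so it has finitely many of these jumps. Thus $\int_0^\infty(1\wedge M_t)\,dt<\infty$, and both claims follow.
\end{proof}

Red events with $(r,u)$ in a set $A$ occur at rate $\zeta(A)M_t$, so there are finitely many of them if $\zeta(A)<\infty$. Call $r_0\in(0,1]$ \emph{admissible} if $N(r_0)<\infty$ and $\int_{\{r\le r_0\}}m\,d\zeta\le\lambda/2$. Given such an $r_0$, call an event \emph{large} if $r>r_0$, and let $\tau\le\infty$ be the time of the first large Red event. There are finitely many large Red events. We can therefore study the process up to $\tau$, and restart it at each of them.

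\begin{Lemma}\label{LemDecay}
Let $r_0$ be admissible and $p_t(x)=\E[X_t(x);\,t<\tau]$. Then $\|p_t\|\le e^{-\lambda t/2}\|f\|$, both in $L^1$ and in $L^\infty$. Moreover $\P(\tau<\infty)\le2N(r_0)M_0/\lambda$.
\end{Lemma}

\begin{proof}
In \eqref{formula}, bound $\1_{\{t<\tau\}}\varepsilon_i$ by $\1_{\{t_i\le\tau,\,r_i\le r_0\}}\varepsilon_i$. The factor $P_{t_i,t}$ depends only on later events. Taking expectations gives
\[
p_t\le e^{-\lambda t}f+\int_0^te^{-\lambda(t-s)}\,j*p_s\,ds,
\]
where $j\ge0$ is a kernel of integral $\int_{\{r\le r_0\}}m\,d\zeta\le\lambda/2$. Gronwall's lemma gives the first claim. The second follows from $\P(\tau<\infty)=N(r_0)\int_0^\infty\|p_t\|_1\,dt$.
\end{proof}

\subsection{Crossing the barrier}

\begin{Lemma}\label{LemCross}
Let $\alpha$, $r_0$ and $\Psi$ be as in Proposition \ref{PropBarrier}, and let $\ell:\R^d\to\R$ be $1$-Lipschitz. Then
\[
\P\big(X_t\text{ gives positive mass to }\{\ell+\alpha t\le0\}\text{ for some }t<\tau\big)\le\la f,\Psi\circ\ell\ra .
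\]
\end{Lemma}

\begin{proof}
Take $\phi_t=n\wedge\Psi(\ell+\alpha t)$ in \eqref{ito}. For every $z$ and almost every $t$,
\[
\partial_t\phi_t(z)+\iint_{\{r\le r_0\}}(1\wedge a^+)\,d\zeta\,d\pi\le\lambda\phi_t(z).
\]
If $\phi_t(z)<n$, this follows from \eqref{barrier} and $B\subset B(z,2r)$. If $\phi_t(z)=n$, it follows from $a^+\le mn$. Let $\hat F$ be the process obtained from \eqref{ito} by replacing $a_i^+$ with $(1\wedge a_i^+)\1_{\{r_i\le r_0\}}$. By the last display, $\hat F$ is a supermartingale.

Let $\sigma=\inf\{t:F_t\ge1\}$. Just after a Red event we have $F\ge a^+$. Hence $\hat F=F$ before $\sigma\wedge\tau$. Also $\hat F\ge0$ at time $\sigma\wedge\tau$, and $\hat F_\sigma\ge1$ on $\{\sigma<\tau\}$. Optional stopping gives $\P(\sigma<\tau)\le F_0\le\la f,\Psi\circ\ell\ra$. On the event in the statement, $\sigma<\tau$ for all large $n$.
\end{proof}

Suppose that (C1) holds, and let $\delta,h>0$. Apply the lemma with $\alpha=\delta/(2h)$ and $\ell=\delta/2-\operatorname{dist}(\cdot,\Delta_0)$. Writing $\Delta_0^\delta$ for the closed $\delta$-neighbourhood of $\Delta_0$, we obtain
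\begin{equation}\label{spread}
\P_f(\cR_h\not\subset\Delta_0^\delta)\le C(\delta,h)\,M_0,\qquad C(\delta,h)=\Psi(\delta/2)+2N(r_0)/\lambda .
\end{equation}
The constant does not depend on $f$.

\subsection{Comparison with a pure birth equation}

\begin{Lemma}\label{LemComp}
For bounded Borel $\phi\ge0$,
\[
e^{-\lambda t}\big(1-e^{-\la f,\cU_t\phi\ra}\big)\le\E\big[1-e^{-\la X_t,\phi\ra}\big]\le\la f,\cU_t\phi\ra .
\]
\end{Lemma}

\begin{proof}
Use Lemma \ref{LemDrift} with $\chi(F)=1-e^{-F}$ and $\phi_s=\cU_{t-s}\phi$. The term $\mathcal G_s=\chi'(F_s)\la X_s,\cT\phi_s\ra$ cancels the time derivative. Since $\chi(F)-\chi((1-u)F)\le u\chi(F)$, the drift of $\chi(F_s)$ lies between $-\lambda\chi(F_s)$ and $0$.
\end{proof}

For long times we need a lower bound without the factor $e^{-\lambda t}$. From now on we write $\xi=\log\frac1{1-u}$.

\begin{Lemma}\label{LemLog}
Assume \eqref{logmom}. There are $c>0$ and a bounded, strictly increasing function $\chi$ with $\chi(0)=0$ such that $\E_f\,\chi(\la X_1,\phi\ra)\ge\chi(c\la f,\cT\phi\ra)$ for all bounded Borel $\phi\ge0$ and all initial states $f$ of finite mass.
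\end{Lemma}

\begin{proof}
The function $\omega(s)=\int V(r)\big(\frac\xi{\xi+s}\big)^2d\zeta$ is positive, continuous and decreasing on $(0,\infty)$. It satisfies $\omega(s/2)\le4\omega(s)$ and $\int_0^\infty\omega=\lambda'$. Let
\[
\chi(F)=\int_1^{\log(e+F)}\omega(s)\,ds .
\]
Then $\chi$ is concave, $\chi\le\lambda'$, and $\chi'(F+1)\ge\chi'(F)/8$. In Lemma \ref{LemDrift} we thus have $\mathcal G_t\ge\frac18\chi'(F_t)\la X_t,\cT\phi_t\ra$.

To bound the loss term, put $s=\log(e+F)$ and $p=F/(e+F)$, so that $F\chi'(F)=p\,\omega(s)$. We have $\chi(F)-\chi((1-u)F)=\int_{s-b}^s\omega$, where $b=-\log(1-pu)\le p\xi$ and $b\le s-1$. If $b\le s/2$, this integral is at most $4p\xi\omega(s)$. If $b>s/2$, we bound it by $\lambda'$. In that case $\xi>s/2$, and $s>2$, so $p>1/2$. Since $\int_{\{\xi>s/2\}}V(r)\,d\zeta\le9\omega(s)$, we get
\[
\int V(r)\big[\chi(F)-\chi((1-u)F)\big]d\zeta\le CF\chi'(F),\qquad C=22\lambda' .
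\]
Let $\phi^t=e^{-Ct}(\phi+t\cT\phi/8)$. Monotonicity and concavity of $\cT$ give $\partial_t\phi^t\le\cT\phi^t/8-C\phi^t$. By Lemma \ref{LemDrift}, $\chi(\la X_t,\phi^{1-t}\ra)$ is a submartingale on $[0,1]$. The claim follows with $c=e^{-C}/8$.
\end{proof}

\subsection{Where the front can stall}

In this subsection we assume that $\zeta(u=1)=0$. For $K>0$ and $F\in[0,\infty]$, let
\[
\chi_K(F)=1\wedge\frac{\log(1+F)}{\log(1+K)},\qquad
\kappa(K)=\int V(r)\Big(1\wedge\frac\xi{\log(1+K)}\Big)d\zeta .
\]
Since $1\wedge\xi\le2u$, the number $\kappa(K)$ is finite and tends to $0$ as $K\to\infty$.

\begin{Lemma}\label{LemDrop}
For every $\sigma$-finite measure $\mu$ on $\R^d$,
\[
\E\Big[\chi_K\big(\mu(\R^d)\big)-\chi_K\Big(\int P_{0,s}\,d\mu\Big)\Big]\le s\kappa(K).
\]
In particular, if $\mu$ is infinite, then $\int P_{0,s}\,d\mu=\infty$ almost surely.
\end{Lemma}

\begin{proof}
By monotone convergence we may assume that $0<F=\mu(\R^d)<\infty$. By Jensen's inequality, the difference is at most the $\mu/F$-average of
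\[
\chi_K(F)-\chi_K(FP_{0,s}(x))\le1\wedge\frac{-\log P_{0,s}(x)}{\log(1+K)}\le\sum_{t_i\le s}\1_{B_i}(x)\Big(1\wedge\frac{\xi_i}{\log(1+K)}\Big).
\]
The last sum has mean $s\kappa(K)$. For the second claim, let $K\to\infty$ and note that $\chi_K(F)\to\1_{\{F=\infty\}}$.
\end{proof}

Fix a unit vector $\theta$. Let $L(g)$ be the maximum of $x\cdot\theta$ over the support of $g$, and let $L_t=L(X_t)$. We say that $L_t$ is \emph{attained} if it equals $L_0$, or equals $c_i\cdot\theta+r_i$ for some Red event with $t_i\le t$. By \eqref{support}, the only other possibility is that $L_t$ is approached by infinitely many balls. We show that the front then keeps moving.

\begin{Proposition}\label{PropFront}
Assume (C1), and fix $0<t<t'$. Almost surely, $L_t$ is attained or $L_{t'}>L_t$.
\end{Proposition}

\begin{proof}
Fix $h\in(0,t'-t]$. Below, $g$ denotes an arbitrary initial state.

\emph{Step 1: a measure of the ability to advance.} As $q\to\infty$, the function $\cU_h(q\1_{\{x\cdot\theta>y\}})$ increases to $\psi(y-x\cdot\theta)$ for some nonincreasing $\psi:\R\to[0,\infty]$. Put
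\[
G_y(g)=\int g(x)\psi(y-x\cdot\theta)\,dx,\qquad W(g)=G_{L(g)}(g).
\]
For $y\ge L(g)$ and $s\le h$, Lemma \ref{LemComp} and the convexity of $s\mapsto\cU_s\phi$ give
\begin{equation}\label{twosided}
\P_g(L_s>y)\le\frac sh\,G_y(g),\qquad\P_g(L_h>y)\ge e^{-\lambda h}\big(1-e^{-G_y(g)}\big).
\end{equation}

The function $\psi$ is finite on $(0,\infty)$. Indeed, suppose that $\psi(a)=\infty$ with $a>0$. Let $g$ be a small multiple of the indicator of a ball inside $\{-a\le x\cdot\theta\le-a/2\}$. Then $\P_g(L_h>0)\ge e^{-\lambda h}$, which contradicts \eqref{spread}.

Since $\psi$ has countably many discontinuities, dominated and monotone convergence show that $y\mapsto G_y(g)$ is continuous from $[L(g),\infty)$ to $[0,\infty]$. Also $L_h<\infty$ almost surely, by Theorem \ref{ThmSpread}(i), whose proof does not use this subsection. So \eqref{twosided} gives $G_y(g)\to0$ as $y\to\infty$.

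\emph{Step 2: a first order bound.} Let $K>0$ and $K'\ge(1+K)^2$. Let $y$ be the least number in $[L(g),\infty)$ with $G_y(g)\le K'$. For $s\le h$ we have
\begin{equation}\label{split}
\P_g(L_s>y)\le sK'/h,\qquad\P_g\big(L_0<L_s\le y,\ W(X_s)\le K\big)\le2s\kappa(K').
\end{equation}
The first bound comes from \eqref{twosided}. The second event is empty unless $y>L(g)$, in which case $G_y(g)=K'$. On that event, $G_y(gP_{0,s})\le G_y(X_s)\le W(X_s)\le K$. Since $\chi_{K'}(K)\le1/2$, the bound follows from Lemma \ref{LemDrop}. Adding the two bounds gives
\begin{equation}\label{first}
\P_g\big(L_s>L_0,\ W(X_s)\le K\big)\le Cs\qquad(s\le h),
\end{equation}
where $C=K'/h+2\kappa(K')$ does not depend on $g$.

\emph{Step 3: a second order bound.} Let $\sigma=\inf\{s:L_s>y\}$. By \eqref{support}, either $L_\sigma\le y$ or $L_\sigma$ is attained. So if $L_s>y$ and $L_s$ is not attained, then $\sigma<s$ and $L_s>L_\sigma$. We have $\P_g(\sigma<s)\le Cs$ by \eqref{split}. Apply \eqref{first} to the process restarted at $\sigma$, and use the second bound of \eqref{split} when $L_s\le y$. This yields
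\begin{equation}\label{second}
\P_g\big(L_s\text{ is not attained},\ W(X_s)\le K\big)\le2s\kappa(K')+C^2s^2 .
\end{equation}

\emph{Step 4: summing over time.} Let $Z_a=1$ if $L_a$ is attained, and $Z_a=\chi_K(W(X_a))$ otherwise. If $L_{a+s}=L_a$, then
\[
Z_a-Z_{a+s}\le\chi_K\big(G_{L_a}(X_a)\big)-\chi_K\big(G_{L_a}(X_aP_{a,a+s})\big),
\]
and the right side is nonnegative in all cases. If $L_{a+s}>L_a$, then $Z_{a+s}=1$ unless the event in \eqref{second} occurs for the process restarted at time $a$. By Lemma \ref{LemDrop},
\[
\E[Z_a-Z_{a+s}]\le s\kappa(K)+2s\kappa(K')+C^2s^2 .
\]
Sum this over a partition of $[0,t]$, let the mesh tend to $0$, and then let $K'\to\infty$. As $Z_0=1$, we get $\E Z_t\ge1-t\kappa(K)$. Letting $K\to\infty$ shows that almost surely $L_t$ is attained or $W(X_t)=\infty$.

When $W(X_t)=\infty$, \eqref{twosided} shows that $L_{t+h}>L_t$ with conditional probability at least $e^{-\lambda h}$. The conclusion therefore fails with probability at most $1-e^{-\lambda h}$. Let $h\to0$.
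\end{proof}

\section{Proof of the theorems}\label{secProofs}

\subsection{Proof of Theorem \ref{ThmSpread}}

The convergence of $M_t$ is Proposition \ref{PropMass}.

\emph{Upper bounds in (i) and (ii).} Take $\alpha=0$ under (C2), and any $\alpha>0$ under (C1). Apply Lemma \ref{LemCross} with $\ell(x)=a-|x|$. The bound tends to $0$ as $a\to\infty$. So almost surely there is a finite $a$ such that $\Delta_t\subset B(0,a+\alpha t)$ for all $t<\tau$. If $\tau<\infty$, the event at time $\tau$ adds one ball, so $\Delta_\tau$ is compact and we can restart. After finitely many restarts we obtain $\Delta_t\subset B(0,a'+\alpha t)$ for all $t$, with $a'$ finite. This proves both upper bounds.

\emph{Lower bound in (i).} Suppose that (C1) fails. Fix a ball $B(x_0,\delta)$ and $t,q>0$. Apply Lemma \ref{LemChain} with $K=1$ and $\sum h_k\le t$. Then $\cU_{h_k}\phi_{k+1}\ge\phi_k$, so $\cU_t\phi_n\ge q\1_{\Delta_0}$. Using Lemma \ref{LemComp} and letting $q\to\infty$, we get
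\begin{equation}\label{hit}
\P\big(\Delta_t\cap B(x_0,\delta)\ne\emptyset\big)\ge e^{-\lambda t}.
\end{equation}
The range increases with time. Letting $t\to0$, we see that almost surely $\cR_t$ meets the ball for all $t>0$. It remains to consider a countable base of balls.

\emph{Lower bound in (ii).} Suppose that (C2) fails and \eqref{logmom} holds. Apply Lemma \ref{LemChain} with $K=1/c$, where $c$ comes from Lemma \ref{LemLog}. Then $c\cT\phi_{k+1}\ge\phi_k$. That lemma and the Markov property give $\E\chi(\la X_n,\phi_n\ra)\ge\chi(qM_0)$. So $\cR_\infty$ meets $B(x_0,\delta)$ with probability at least $\chi(qM_0)/\sup\chi$, which tends to $1$ as $q\to\infty$.

\emph{Part (iii) when (C1) fails.} By \eqref{hit}, $\Delta_s$ is unbounded with probability at least $e^{-\lambda s}$. Let $g\ge0$ be integrable with unbounded support, and let $t>0$. Since $P_{0,t}(x)\le1$ has mean $e^{-\lambda t}$, for each $n$ the function $gP_{0,t}$ has mass outside $B(0,n)$ with probability at least $e^{-\lambda t}$. So its support is unbounded with positive probability. For every $n$, this property does not depend on the events whose balls lie in $B(0,n)$. By Kolmogorov's zero-one law it has probability one. As $X_{s+t}\ge X_sP_{s,s+t}$ and $P_{s,s+t}$ decreases in $t$, an unbounded support stays unbounded forever. Let $s\to0$.

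\emph{Part (iii) when (C1) holds.} Choose $\delta>0$ such that a given cube of side $3\delta$ is covered by events of impact $1$ at a rate $\lambda_1>0$. Choose $h$ with $3^de^{-\lambda_1h}\le1/2$, and an admissible $r_0<\delta$. Tile $\R^d$ by cubes $Q$ of side $\delta$, let $Q^*$ be the concentric cube of side $3\delta$, and put
\[
p_n=\sup_Q\P\Big(\int_QX_{nh}>0,\ nh<\tau\Big).
\]
Fix $Q$ and $n$. Let $\sigma=nh$ if $X_{nh}$ has no mass in $Q^*$. Otherwise let $\sigma$ be the first time after $nh$ at which an event of impact $1$ covers $Q^*$. Then $\P(\sigma>(n+1)h,\ nh<\tau)\le3^dp_ne^{-\lambda_1h}\le p_n/2$.

A covering event is large, so it is Blue if it occurs before $\tau$. Thus $X_\sigma$ has no mass in $Q^*$ on $\{\sigma<\tau\}$. We apply \eqref{spread} at time $\sigma$, and then optional stopping and Lemma \ref{LemDecay}, to get
\[
p_{n+1}\le\tfrac12p_n+C(\delta,h)\,\E[M_{\sigma\wedge(n+1)h};\,nh<\tau]\le\tfrac12p_n+C(\delta,h)M_0e^{-\lambda nh/2}.
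\]
So $p_n$ decays exponentially, and $\sum n^dp_n<\infty$. By the Borel--Cantelli lemma, almost surely on $\{\tau=\infty\}$ the function $X_{nh}$ has no mass in $B(0,n)$ for large $n$. By (i), $\Delta_{nh}\subset B(0,n)$ for large $n$. Hence the nonnegative martingale $M$ reaches $0$ and stays there. Restarting at the large Red events completes the proof. \qed

\begin{Remark}\label{RemLog}
Condition \eqref{logmom} cannot be omitted from (ii), even if $\zeta(u=1)=0$. Let $\zeta_1$ satisfy (C1) but not (C2), with impacts at most $1/2$, as in Proposition \ref{PropEx}. Let $\zeta=\zeta_1+\sum_{n\ge1}2^{-n}\delta_{(3,u_n)}$ with $u_n<1$. Then (C2) fails for $\zeta$. A barrier for $\zeta_1$ is also one for $\zeta$, so \eqref{spread} holds with constants that do not depend on $(u_n)$.

Let $\sigma_0=0$, and let $\sigma_n$ be the time of the first event after $\sigma_{n-1}$ that comes from the $n$th atom and is centred in $B(0,1)$. Choose $h_n$ with $\P(\sigma_n-\sigma_{n-1}>h_n)\le2^{-n-2}$, and put $C_n=C(2^{-n},h_n)$. If $\cR_{\sigma_n}\subset B(0,2)$, the event at $\sigma_n$ is Blue and covers the cluster, so $M_{\sigma_n}\le(1-u_n)V(2)$. Take $\Delta_0=B(0,1)$, $C_1M_0\le2^{-3}$ and $C_{n+1}(1-u_n)V(2)\le2^{-n-3}$. With probability at least $1/2$, the cluster then advances by at most $2^{-n}$ during $[\sigma_{n-1},\sigma_n]$ for every $n$. On this event $\cR_\infty\subset B(0,2)$.
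\end{Remark}

\subsection{Proof of Theorem \ref{ThmFreeze}}

\emph{Part (i).} By Proposition \ref{PropMass} there are finitely many Red events, so the cluster freezes by \eqref{support}. Choose $a>0$ with $\zeta(r\ge2a,\ u\ge a)>0$, and cover the final support by finitely many balls of radius $a$. After the last Red event, each of them is covered by infinitely many Blue events of impact at least $a$. Hence $\sup_xX_t(x)\to0$.

\emph{Part (ii), regular supports.} The functional $\Gamma$ is subadditive. It is finite on balls, because $\int(1\wedge r)\,d\zeta<\infty$. Let $\Gamma_0$ be the same integral restricted to $\{r\le r_0\}$. A ball $A$ of radius at most $1$ has $\Gamma_0(A)\le2dV(1)\int_{\{r\le r_0\}}r\,d\zeta$. Choose an admissible $r_0$ for which this bound is at most $\lambda/4$.

Say that $(t_i,B_i)$ is a \emph{child} of a pair $(s,A)$ if event $i$ is Red, $s<t_i<\tau$, $z_i\in A$ and $B_i\not\subset A$. Let $\mathcal D$ consist of $(0,\Delta_0)$ and all its descendants. Apply the $L^\infty$ bound of Lemma \ref{LemDecay} from time $s$. Given the past, a member $(s,A)$ of $\mathcal D$ has on average at most $2\Gamma_0(A)/\lambda$ children. This number is finite for $(0,\Delta_0)$, and at most $1/2$ for all other members. So $\mathcal D$ is almost surely finite.

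Every Red event $i$ with $t_i<\tau$ has $B_i\subset A$ for some $(s,A)\in\mathcal D$ with $s\le t_i$. We prove this by induction on the generation. By Lemma \ref{LemConstr} and the induction hypothesis, $z_i\in A$ for some $(s,A)\in\mathcal D$ with $s<t_i$. Either $B_i\subset A$, or $(t_i,B_i)$ itself belongs to $\mathcal D$.

The support therefore changes finitely many times before $\tau$. If $\tau<\infty$, then $\Delta_\tau$ is the union of $\Delta_0$ and finitely many balls, so $\Gamma(\Delta_\tau)<\infty$ and we can restart. Hence the cluster freezes.

\emph{Part (ii), a rough support.} Now suppose also that $\zeta$ is infinite. Let $A$ be a compact nowhere dense set of positive measure that is the support of $\1_A\,dx$, and let $f=a\1_A$ with $a>0$ small. Let $U$ be the union of $A$ and all the Red balls.

We first show that $|\overline U\setminus U|=0$. The sum of $1\wedge r_i$ over the Red events has a finite compensator by Proposition \ref{PropMass}, so the Red radii are summable. Given $\delta>0$, let $A'$ be the union of $A$ and finitely many Red balls, chosen so that the diameters of the other Red balls sum to less than $\delta$. Group these other balls into the connected components of their intersection graph. The diameters of the components sum to less than $\delta$, and each component meets $A'$, by induction on the generation. So a point outside $A'$ has a neighbourhood that meets only finitely many components. It follows that $\overline U\setminus A'$ is covered by the closures of the components, and has measure at most $V(\delta)$. Let $\delta\to0$.

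Fix an admissible $r_0$. For $x\notin A$, Lemma \ref{LemDecay} gives
\[
\P(x\in U,\ \tau=\infty)\le\frac{2a}\lambda\int_{\{r\le r_0\}}V(r)\,d\zeta=:Ca .
\]
So $\P(x\in\overline U,\ \tau=\infty)\le Ca$ for almost every $x\notin A$, and these points are dense in $\R^d$. By Fatou's lemma, $\P(x\in\operatorname{int}\overline U,\ \tau=\infty)\le Ca$ for every $x$. Integrate over $x\in A$ and use $\P(\tau<\infty)=O(a)$. We find that $|A\setminus\operatorname{int}\overline U|>0$ with probability $1-O(a)$.

On this event, fix an integer $n$. We have $X_t\ge aP_{0,n+1}>0$ almost everywhere on $A$ for $t\le n+1$, and $\zeta$ is infinite. So the number of Red events in $(n,n+1]$ with parent in $A\setminus\operatorname{int}\Delta_n$ has an infinite compensator, and such events occur. The ball of such an event is a neighbourhood of its parent, so it is not contained in $\Delta_n$. Thus $\Delta_{n+1}\ne\Delta_n$ for all $n$.

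\emph{Part (iii).} If (C1) fails, then $\Delta_t=\R^d$ for all $t>0$ and we are done. Assume (C1), and let $\mathcal K_t$ be the convex hull of $\Delta_t$. We claim that, for fixed $0<t<t'$,
\begin{equation}\label{hull}
\P(\mathcal K_0\ne\mathcal K_t=\mathcal K_{t'})=0 .
\end{equation}
We equip the unit sphere with surface measure, which is counting measure if $d=1$. On the event in \eqref{hull}, we have $L_0<L_t=L_{t'}$ for a nonempty open set of directions $\theta$. By Proposition \ref{PropFront} and Fubini's theorem, $L_t$ is attained by a Red ball in almost all these directions. There are countably many balls. So one Red ball $B_i$, with $t_i\le t$, attains $L_t$ for all $\theta$ in a set $\Theta$ of positive measure.

For $\theta\in\Theta$ and $0<x<r_i/2$, let $z=c_i+(r_i-x)\theta$. An event with parent $z$, $|w|\le1-\eta$ and $\eta r>x$ has a ball that is not contained in $\mathcal K_t$. Also $X_{s-}(z)\ge u_iP_{t_i,t'}(z)$ for $s\in(t,t']$. So the number of Red events in $(t,t']$ whose ball is not contained in $\mathcal K_t$ has compensator at least
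\[
\tfrac12(t'-t)\,u_i\,(r_i/2)^{d-1}\int_\Theta\int_0^{r_i/2}P_{t_i,t'}\big(c_i+(r_i-x)\theta\big)\,N(x/\eta)\,dx\,d\theta .
\]
Now $\int_0^{r_i/2}N(x/\eta)\,dx=\int\min(r_i/2,\eta r)\,d\zeta=\infty$. Enumerate the events by stopping times, and apply Lemma \ref{LemDrop} after each of them. By Fubini's theorem, almost surely the inner integral is infinite for every $i$ with $t_i\le t$ and almost every $\theta$. The compensator is therefore infinite, and some Red ball leaves $\mathcal K_t$ by time $t'$. This proves \eqref{hull}.

Taking rational $t$ and $t'$, we see that the convex hull increases strictly forever once it differs from $\mathcal K_0$. If $f$ is a multiple of the indicator of a ball, repeat the last computation with $t=0$ and with that ball in place of $B_i$. It shows that $\mathcal K_1\ne\mathcal K_0$ almost surely.

For a general $f$, fix $\theta$. The mean number of Red events in $(0,1]$ whose ball meets $\{x\cdot\theta>L_0\}$ is at least
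\[
\tfrac12e^{-\lambda}\int f(z)\,N\big((L_0-z\cdot\theta)/\eta\big)\,dz>0 .
\]
So $\mathcal K_1\ne\mathcal K_0$ with positive probability, and on that event the cluster does not freeze. \qed

\section{Conclusion}

Under \eqref{lambda} alone, we have identified the event measures for which every bounded cluster stops growing, and those for which clusters are bounded at finite times. Neither property is decided by $\int r^d\,d\zeta$. For impacts smaller than one, the first depends only on whether $\zeta$ is finite. The second depends on the radii and the impacts jointly, through the function $H$.

Two questions remain open. First, suppose that (C1) holds, (C2) and \eqref{logmom} fail, and $\zeta(u=1)=0$. A cluster started from a ball then never freezes and is bounded at every time, but we do not decide whether $\cR_\infty$ is bounded. Remark \ref{RemLog} shows that the answer involves the impacts close to $1$. Second, when $\zeta$ is infinite we have proved that $X_t\to0$ in $L^1$, and we have not determined when this convergence is uniform.

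\end{document}
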